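\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts}
\usepackage[leqno]{amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\dichi}{\vec{\chi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{A short proof that $t$-chordal digraphs are not $\dichi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is \emph{$t$-chordal} if it has no induced directed cycle of length other than $t$. Carbonero, Hompe, Moore, and Spirkl, extending work of Aboulker, Bousquet, and de Verclos, showed that for each $t \ge 3$ the dichromatic number is unbounded on $t$-chordal digraphs with clique number at most $3$ (at most $2$ if $t>3$). We give a short, self-contained proof. It uses one explicit operation, which arranges copies of a digraph as the rows of a grid so that, in any dicoloring, some row avoids a color named in advance. A small change to the operation gives examples whose size is only doubly exponential in the dichromatic number.
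\end{abstract}

\section{Introduction and preliminaries}

All our digraphs are finite and loopless, with at most one edge between any two vertices. We write $[n]=\{1,\ldots,n\}$, and $\Z_t$ for the integers modulo $t$.

A \emph{$k$-dicoloring} of a digraph $D$ assigns a color from $[k]$ to each vertex so that no directed cycle is monochromatic. The least $k$ for which this is possible is the \emph{dichromatic number} $\dichi(D)$. By $\omega(D)$ and $\chi(D)$ we mean the clique number and the chromatic number of the underlying undirected graph. A class of digraphs is \emph{$\dichi$-bounded} if, on this class, $\dichi$ is bounded above by a function of $\omega$. A \emph{transitive triangle} consists of a vertex and two adjacent out-neighbors of it. Finally, $D$ is \emph{$t$-chordal} if each of its induced directed cycles has exactly $t$ vertices.

In \cite{question}, Carbonero, Hompe, Moore, and Spirkl asked whether $t$-chordal digraphs are $\dichi$-bounded. Aboulker, Bousquet, and de Verclos \cite{chordal} showed that they are not when $t=3$, even if transitive triangles are excluded. The authors of \cite{question} then settled all $t\ge3$ in \cite{source}. Our purpose is to give a simpler proof of their theorem:

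\begin{thm}[\cite{source}]\label{main1}
Let $t \ge 3$ and $N\ge 1$ be integers. Then some $t$-chordal digraph $D$ satisfies $\dichi(D) \ge N$ and $\omega(D) \le 3$. When $t>3$, we may also require $\omega(D) \le 2$.
\end{thm}

The proofs in \cite{chordal} and \cite{source} both follow Zykov's construction \cite{zykov}. They take $k$ disjoint copies of a digraph of dichromatic number $k$, and consider all independent sets with one vertex in each copy. An inductive lemma then builds a larger digraph in which, for every $k$-dicoloring, some copy of this configuration has each of these sets missing \emph{some} color. The sets overlap, and in \cite{source} this is handled by an induction on the chromatic number of their intersection graph, with a second induction inside it.

We instead name the missing color \emph{in advance}. It is then enough to keep that color off single vertices. Zykov's construction, the overlapping sets and the nested inductions are no longer needed, and the step from $k$ to $k+1$ can be written down directly.

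The examples in \cite{chordal} grow at least exponentially from each value of $N$ to the next, and its authors ask whether they can be made smaller. Our method also gives the following:

\begin{thm}\label{main2}
The digraph in Theorem \ref{main1} can be chosen to have no transitive triangle and at most $t^{(3^{N-1}-1)/2}$ vertices.
\end{thm}

Section \ref{mainsec} contains the whole proof of Theorem \ref{main1}. Section \ref{sizesec} adapts it to give Theorem \ref{main2}.

\section{The construction}\label{mainsec}

We borrow from \cite{source} the device of joining $t$ independent sets cyclically; our digraph $D^*$ is what results from applying it once for each vertex of $D$. Joining words according to the first position in which they differ, and defeating a coloring by choosing a word letter by letter, both appear in a construction of Jo\'o \cite{joo}, whose digraphs have infinite cliques. Treating one vertex at a time to obtain a Ramsey property is in the spirit of Folkman \cite{folkman} and of Ne\v{s}et\v{r}il and R\"odl \cite{partite}. We use no result from these papers.

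Fix $t\ge3$, and let $D$ be a digraph with vertex set $[n]$, where $n\ge1$. The vertices of $D^*$ are the pairs $(x,i)$, where $x=x_1\ldots x_n$ is a word over $\Z_t$ and $i\in[n]$. We say that $(x,i)$ lies in \emph{row} $x$ and \emph{column} $i$. We partition column $i$ according to the first $i$ letters: for a word $p$ of length $i-1$ and a letter $a\in\Z_t$, let
\[
S(p,a)=\{(x,i) : x_1\ldots x_{i-1}=p \text{ and } x_i=a\}.
\]
There are two types of edges in $D^*$:
\begin{itemize}
    \item \emph{row edges}, from $(x,i)$ to $(x,j)$, for every row $x$ and every edge $ij$ of $D$; and
    \item \emph{column edges}, from every vertex of $S(p,a)$ to every vertex of $S(p,a+1)$, for all $p$ and $a$.
\end{itemize}
As $t\ge3$, no two vertices are joined in both directions. Row edges join different columns, and column edges join different rows; in particular, each row induces a copy of $D$. For every word $p$ of length less than $n$, the definition gives:
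\begin{equation}\label{cyc}
\text{any $t$ vertices, one from each of $S(p,0),\ldots,S(p,t-1)$, form a directed cycle.}
\end{equation}

\begin{lemma}\label{key}
The digraph $D^*$ has the following properties:
\begin{enumerate}
    \item[(a)] if $D$ has no transitive triangle, then neither does $D^*$;
    \item[(b)] if $D$ is $t$-chordal, then so is $D^*$; and
    \item[(c)] $\dichi(D^*)\ge\dichi(D)+1$.
\end{enumerate}
\end{lemma}
\Proof
(a) Two of the three edges of any triangle have the same type, so the triangle lies in one row or in one column. A row is a copy of $D$. Within a column, the out-neighbors of a vertex form a single set $S(p,a)$, which is independent. So neither contains a transitive triangle.

\smallskip
(b) Let $C$ be an induced directed cycle of $D^*$. If $C$ lies in one row, then it has length $t$. Otherwise, let $i$ be the first position in which the rows meeting $C$ do not all agree, and let $p$ be their common prefix of length $i-1$. Follow the $i$th letter of the row as we go around $C$. An edge of $C$ that changes this letter joins two rows that first differ in position $i$, so it goes from $S(p,a)$ to $S(p,a+1)$ for some $a$. The letter changes at least once, always by $+1$, and returns to its initial value. Hence $C$ meets all of $S(p,0),\ldots,S(p,t-1)$. By \eqref{cyc}, some $t$ vertices of $C$ form a directed cycle. Since $C$ is induced, this cycle is $C$ itself.

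\smallskip
(c) Take a $k$-dicoloring of $D^*$. By \eqref{cyc}, for every word $p$ of length less than $n$ there is a letter $a$ such that $S(p,a)$ has no vertex of color $k$. So we can choose $x_1,\ldots,x_n$ in turn so that, for each $i\in[n]$, the set $S(x_1\ldots x_{i-1},x_i)$ has no vertex of color $k$. These $n$ sets cover row $x$. Thus row $x$ is a copy of $D$ dicolored without color $k$, and $\dichi(D)\le k-1$.
\bbox

Iterating the operation gives the main result.

\medskip
\noindent{\bf Proof of Theorem \ref{main1}.}\ \
Let $D_1$ be a single vertex, and let $D_{k+1}=D_k^*$ for $k\ge1$. By Lemma~\ref{key}, the digraph $D_N$ is $t$-chordal, has no transitive triangle, and satisfies $\dichi(D_N)\ge N$. A clique on four vertices has six edges, so one of its vertices has two out-neighbors in it, giving a transitive triangle. Hence $\omega(D_N)\le3$. Every triangle of $D_N$ is an induced directed cycle of length $3$, so if $t>3$ there is none, and $\omega(D_N)\le2$.
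\bbox

\section{Doubly exponential size suffices}\label{sizesec}

The words in Section \ref{mainsec} have one letter for each vertex of $D$. To prove Theorem \ref{main2}, we use one letter for each class of a proper coloring instead.

\medskip
\noindent{\bf Proof of Theorem \ref{main2}.}\ \
Given a nonempty digraph $D$, let $n=\chi(D)$, and let $g:V(D)\to[n]$ be a proper coloring of its underlying graph. Define $D'$ on the vertex set $\Z_t^n\times V(D)$, placing $(x,v)$ in row $x$ and column $g(v)$. For a word $p$ of length $i-1$, where $i\in[n]$, and for $a\in\Z_t$, let
\[
S(p,a)=\{(x,v) : g(v)=i,\ x_1\ldots x_{i-1}=p \text{ and } x_i=a\}.
\]
As before, put a copy of $D$ on each row, and add all edges from $S(p,a)$ to $S(p,a+1)$.

Since $g$ is proper, row edges still join different columns, and column edges still join different rows. The sets $S(p,a)$ still partition the columns and satisfy \eqref{cyc}, and row $x$ is still covered by the sets $S(x_1\ldots x_{i-1},x_i)$ for $i\in[n]$. So the proof of Lemma \ref{key} applies word for word with $D'$ in place of $D^*$.

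Next, choose $h:\Z_t\to[3]$ with $h(a)\ne h(a+1)$ for all $a$, and give $(x,v)$ the color $\bigl(g(v),h(x_{g(v)})\bigr)$. The ends of a row edge differ in the first entry of their colors, and the ends of a column edge differ in the second. Therefore
\[
\chi(D')\le3\chi(D) \qquad\text{and}\qquad |V(D')|=t^{\chi(D)}\,|V(D)|.
\]
Let $H_1$ be a single vertex, and let $H_{k+1}=H_k'$ for $k\ge1$. As in Section \ref{mainsec}, the digraph $H_N$ has no transitive triangle and satisfies the conclusions of Theorem \ref{main1}. Since $\chi(H_k)\le3^{k-1}$ for all $k$, and $\sum_{k=1}^{N-1}3^{k-1}=(3^{N-1}-1)/2$, it has at most $t^{(3^{N-1}-1)/2}$ vertices.
\bbox

\end{document}
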